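\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Dee}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Sharp Sch'nol Theorem]{The Sharp Sch'nol Theorem For Strongly Local Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
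\begin{abstract}
We find the optimal growth rate in Sch'nol's theorem for strongly local Dirichlet forms perturbed by measures: it is the Martin function of the complement of the essential spectrum. The perturbation need not be form small, nor the operator semibounded. The rate is attained for every essential spectrum.

As an application, equality in Brooks' volume growth estimate excludes gaps in the essential spectrum.
\end{abstract}
\maketitle

\section*{Introduction}
According to Sch'nol's theorem \cite{Schnol,Simon}, a slowly growing solution of $Hu=\lambda u$ forces $\lambda$ into the spectrum of the Schr\"odinger operator $H$. Boutet de Monvel, Lenz and Stollmann \cite{BLS} proved this for $H=H_0+\mu$, where $H_0$ generates a strongly local Dirichlet form and the negative part of the measure $\mu$ is form small. In that setting subexponential growth in the intrinsic metric suffices. Two questions remain: how fast must a solution grow if $\lambda$ is outside the spectrum, and what happens if the negative part of $\mu$ is large? We answer both.

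Suppose first that $H\ge\lambda_0$, and let $E=\sigma_\ess(H)$. Let $M_E$ be the least harmonic majorant of $\Re\sqrt{\lambda_0-z}$ on $\CC\setminus E$, with $M_E=\infty$ if there is no majorant. This is the Martin function at infinity, and it is strictly positive. Our main result, Theorem \ref{main}, says that for $\lambda\notin E$ a generalized eigenfunction $u\neq0$ either satisfies
\[
\liminf_{r\to\infty}\frac1r\log\|u\chi_{B_r}\|\ge M_E(\lambda),
\]
where $B_r$ is the intrinsic ball of radius $r$, or is an eigenfunction which decays at least at that rate.

The theorem also covers operators that are not semibounded. If the form is bounded below by $-\Lambda(r)$ on $B_r$, where $\Lambda\uparrow\infty$, the same alternative holds with the radius replaced by
\[
\tau(r)=\int_0^r\frac{ds}{2\sqrt{\Lambda(s)}}
\]
and with $\Re\sqrt{\lambda_0-z}$ replaced by $|\Im z|$. We need only that $\tau$ is unbounded, and without this no theorem of Sch'nol type holds.

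Our second result, Theorem \ref{sharp}, shows that these rates cannot be improved. For \emph{every} closed set $E$ (bounded below in the first case) and every such $\Lambda$, up to a factor $1+o(1)$, we construct an operator with essential spectrum $E$ whose generalized eigenfunctions have growth rate exactly $M_E(\lambda)$ at all $\lambda$ outside the spectrum. In particular, the subexponential form of Sch'nol's theorem breaks down once $\Lambda$ is allowed to tend to infinity, however slowly.

The closest earlier work is the Stahl--Totik theory of Eichinger and Luki\'c \cite{EL}. For half-line Schr\"odinger operators with uniformly locally integrable potentials, they proved that the Dirichlet solution grows at rate at least $M_E(\lambda)$ when $\lambda\notin[\min E,\infty)$. The analogue for half-line Dirac operators is due to Eichinger, Gwaltney and Luki\'c \cite{EGL}. We owe to these papers the idea of comparing growth rates with the Martin function by subharmonicity. Their proofs rest on asymptotics for ordinary differential equations, which are not available here. Our substitute is an inequality, obtained by a gauge transformation, that bounds the current of a solution using only the lower bound of the form. It takes over the role of the Caccioppoli inequality in \cite{BLS}.

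The decay estimates we use are of the kind introduced by Combes and Thomas \cite{CT} and Agmon \cite{Agmon}; see \cite{BCH} for spectral gaps and \cite{CS} for the use of function theory in off-diagonal bounds. For decaying potentials on $\RR^d$, Ito \cite{Ito} has an alternative between growth and decay with finer error terms. Classical estimates of the distance to the spectrum are in \cite{Glazman}. Sch'nol's theorem is also known for quantum graphs \cite{Kuchment}, graphs \cite{HK} and non-local forms \cite{FLW}. Beckus and Pinchover \cite{BP} and Beckus and Devyver \cite{BD} give criteria for $\lambda\in\sigma(H)$ in terms of ground states and admissible cut-off sequences, the latter for general semibounded forms on manifolds. The non-local results and these criteria go in other directions and are not contained in ours.

Finally, the choice $u=1$ sharpens Brooks' bound $\inf\sigma_\ess(H_0)\le\beta^2/4$, where $\beta$ is the exponential rate of volume growth. If $0<\beta<\infty$ and equality holds, then $\sigma_\ess(H_0)=[\beta^2/4,\infty)$.

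\section{Assumptions and basic properties}
\subsection*{Dirichlet forms}
Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $\ee$ be a strongly local regular Dirichlet form in the complex space $L^2(X,m)$, with domain $\Dee$, generator $H_0$ and energy measure $\Gamma$. Forms are linear in the first argument. For the Leibniz and chain rules see \cite{FOT,BLS}.

We fix a continuous function $\omega:X\to[0,\infty)$ with
\[
\omega\in\Dee_\loc,\qquad d\Gamma(\omega)\le dm,
\]
and put $B_r:=\{\omega\le r\}$. If $X$ is connected and the intrinsic metric induces its topology, the intrinsic distance from a point is such a function \cite{Sturm,BLS}.

A \emph{profile} is a real, continuous, piecewise $C^1$ function on $[0,\infty)$. A \emph{cut-off} is a profile with bounded support. Functions on $[0,\infty)$ are regarded as functions on $X$ by composition with $\omega$. The chain rule holds for profiles by the truncation property of $\Gamma$.

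\subsection*{Measure perturbations}
Let $\mu=\mu_+-\mu_-$, where $\mu_\pm$ are nonnegative Borel measures that do not charge sets of capacity zero. Let $\cC$ be the space of compactly supported $v\in\Dee$ whose quasi-continuous version lies in $L^2(\mu_++\mu_-)$, and let $\cC_r$ consist of those supported in $B_r$. On $\cC$ we put
\[
h(v,w):=\ee(v,w)+\int v\overline w\,d\mu,\qquad h(v):=h(v,v).
\]

\begin{assumption}\label{A}
The form $h$ is closable on each $\cC_r$, and one of the following holds.
\begin{itemize}
\item[(I)] $h\ge\lambda_0$ on $\cC$ for some $\lambda_0\in\RR$. We then put
\[
\tau(r):=r,\qquad p(z):=\Re\sqrt{\lambda_0-z}.
\]
\item[(II)] $h\ge-\Lambda(r)$ on $\cC_r$ for all $r$, where $\Lambda$ is positive, nondecreasing and unbounded, and $\int_0^\infty\Lambda^{-1/2}=\infty$. We then put
\[
\tau(r):=\int_0^r\frac{ds}{2\sqrt{\Lambda(s)}},\qquad p(z):=|\Im z|.
\]
\end{itemize}
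\end{assumption}
This is assumed throughout. Case (I) includes the setting of \cite{BLS}, where $\mu_-$ has form bound less than one. Square roots have nonnegative real part.

The Leibniz rule gives, for $v\in\cC$ and every profile $f$,
\begin{equation}\label{IMS}
h(fv)=\Re h(v,f^2v)+\int f'^2|v|^2\,d\Gamma(\omega).
\end{equation}
If $|f|\le1/2$, add \eqref{IMS} for $f$ and for $\sqrt{1-f^2}$ and use the lower bound of $h$. It follows, after scaling, that multiplication by any profile is bounded in the form norm on $\cC_r$.

Let $\cQ_r$ be the domain of the closure of $h$ on $\cC_r$, let $\cQ:=\bigcup_r\cQ_r$, and keep the letter $h$ for the extension. By continuity, profiles act on $\cQ$, \eqref{IMS} holds on $\cQ$, and $f\cQ\subset\cQ_r$ if $f$ vanishes on $[r,\infty)$. Likewise, $h(w,v)=0$ if $v\in\cQ_r$ and $w\in\cQ$ vanishes on $B_{r'}$ for some $r'>r$.

Our Hilbert space $\cH$ is the closure of $\cC$ in $L^2(X,m)$. The elements of $\cH$ that vanish outside some $B_r$ form a dense subspace $\cH_b$.

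\subsection*{Generalized eigenfunctions}
We write $u\in\cQ_\loc$, respectively $u\in\cH_\loc$, if $fu\in\cQ$, respectively $fu\in\cH$, for all cut-offs $f$. For $u\in\cQ_\loc$ and $v\in\cQ_r$ put $h(u,v):=h(fu,v)$, where $f$ is any cut-off equal to $1$ near $[0,r]$. We say that $u\in D(L)$ and $Lu=g$ if $u\in\cQ_\loc$, $g\in\cH_\loc$ and
\[
h(u,v)=(g,v)\qquad(v\in\cQ).
\]
A \emph{generalized eigenfunction} for $\lambda\in\CC$ is a solution of $Lu=\lambda u$. The operator $H$ is the restriction of $L$ to $\{u\in D(L): u,Lu\in\cH\}$. By Corollary \ref{sa} below it is selfadjoint, and it equals $H_0+\mu$ in the setting of \cite{BLS}.

\begin{remark}
If the sets $B_r$ are compact, every weak solution in $\Dee_\loc\cap L^2_\loc(\mu_++\mu_-)$ is a generalized eigenfunction. Otherwise, $u\in\cQ_\loc$ expresses the boundary condition at finite distance. One of these two conditions is needed, and is used tacitly in \cite{BLS}: consider $u=1$ and the Dirichlet Laplacian on $(0,1)$.
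\end{remark}

We measure the growth of $u\in\cH_\loc\setminus\{0\}$ and the decay of $w\in\cH$ by
\[
\gamma_+(u):=\liminf_{r\to\infty}\frac{\log\|u\chi_{B_r}\|}{\tau(r)},\qquad
\gamma_-(w):=\liminf_{r\to\infty}\frac{-\log\|w\chi_{X\setminus B_r}\|}{\tau(r)}.
\]

\subsection*{The Martin function}
In both cases $p$ is continuous and subharmonic on $\CC$. Let $E\subset\RR$ be closed, with $E\subset[\lambda_0,\infty)$ in case (I). For $\lambda\notin E$ put
\begin{equation}\label{defM}
M_E(\lambda):=\sup_\Omega\int_{\partial\Omega}p\,d\nu_{\Omega,\lambda}.
\end{equation}
Here $\Omega\ni\lambda$ runs through the smoothly bounded domains, relatively compact in $\CC\setminus E$, whose boundary meets $\RR$ in a finite set, and $\nu_{\Omega,\lambda}$ is harmonic measure. Thus $M_E$ is the least harmonic majorant of $p$ on $\CC\setminus E$, and $M_E\equiv\infty$ if there is none \cite[Section 4.5]{Ransford}. It is strictly positive, and in case (I) it does not depend on the choice of $\lambda_0\le\inf E$; see the Appendix.

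\section{A Green type inequality}
We bound the boundary term in Green's formula by $L^2$-norms on a shell. First we choose functions $Q$ and $c$ on $[0,\infty)$ such that
\begin{equation}\label{Q}
h(v)\ge-\int Q|v|^2\,dm\qquad(v\in\cC).
\end{equation}
In case (I) take $Q=-\lambda_0$ and $c=1$.

In case (II) let $f_j(s)=\cos(\frac\pi2(s-j))$ for $|s-j|\le1$ and $f_j(s)=0$ otherwise, $j\ge0$. Then $\sum f_j^2=1$ and $\sum f_j'^2=\pi^2/4$ off the integers. Summing \eqref{IMS} over $j$ gives \eqref{Q} with $Q(s)=\Lambda(s+2)+3$. Fix a smooth probability density $\varphi$ supported in $[0,1]$ and put
\[
c(s):=\int\frac{\varphi(y)\,dy}{2\sqrt{Q(s+y)}}.
\]
By monotonicity, $Qc^2\le1/4$ and $c(s),c'(s)\to0$ as $s\to\infty$.

In both cases $t(s):=\int_0^sc$ satisfies $t(s)/\tau(s)\to1$. Fix a smooth real $\zeta_0$ supported in $[0,1]$ with $\int\zeta_0^2=1$. For $R\ge0$ and $u\in D(L)$ put
\begin{gather*}
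\psi_R(s):=\int_{t(s)-R}^\infty\zeta_0^2,\qquad A_R:=\{R\le t(\omega)\le R+1\},\\
|u|_R^2:=\|u\chi_{A_R}\|^2+\|(Lu)\chi_{A_R}\|^2 .
\end{gather*}
Note that $\psi_R=1$ where $t\le R$ and $\psi_R=0$ where $t\ge R+1$.

\begin{theorem}\label{Green}
There is a constant $C$ such that for all $R\ge0$ and $u,v\in D(L)$,
\[
|(Lu,\psi_Rv)-(\psi_Ru,Lv)|\le C\,|u|_R\,|v|_R .
\]
\end{theorem}

We derive this from a more flexible estimate, which will be used again in the next section.

\begin{prop}\label{flux}
Let $c$ be any positive $C^1$ function with $t(s)=\int_0^sc\to\infty$. Let $\zeta$ be a cut-off and $\Psi(s):=\int_{t(s)}^\infty\zeta^2$. Then for $v\in D(L)$,
\[
|\Im(Lv,\Psi v)|\le\Re(Lv,c^2\zeta^2v)+\int\Big[\big(\tfrac14+Qc^2\big)\zeta^2+(c'\zeta+c^2\zeta')^2\Big]|v|^2\,dm,
\]
where $\zeta$ and $\zeta'$ are evaluated at $t(\omega)$.
\end{prop}
\begin{proof}
Let $\eta=c\cdot(\zeta\circ t)$, and let $\theta$ be a primitive of $1/(2c)$. Then $\Psi'=-2\theta'\eta^2$. For $v\in\cC$ consider the real measure $dj=\Im(\overline v\,d\Gamma(v,\omega))$. The Leibniz and chain rules give $\Im h(v,\Psi v)=\int\Psi'\,dj$ and
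\[
h(e^{\pm i\theta}\eta v)=h(\eta v)+\int\theta'^2\eta^2|v|^2\,d\Gamma(\omega)\pm2\int\theta'\eta^2\,dj .
\]
The last term is $\mp\Im h(v,\Psi v)$. By \eqref{Q}, the left side is at least $-\int Q\eta^2|v|^2dm$ for both signs. With \eqref{IMS} and $d\Gamma(\omega)\le dm$ we obtain
\[
|\Im h(v,\Psi v)|\le\Re h(v,\eta^2v)+\int\big[(\theta'^2+Q)\eta^2+\eta'^2\big]|v|^2\,dm .
\]
This extends to $\cQ$ by continuity. For $v\in D(L)$, apply it to $fv$, where the cut-off $f$ equals $1$ near the supports of $\Psi$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Green}]
Take $\zeta=\zeta_0(\cdot-R)$ in Proposition \ref{flux}. Since $c$, $c'$ and $Qc^2$ are bounded, we get $|\Im(Lv,\psi_Rv)|\le C|v|_R^2$. The left side is the modulus of the diagonal of the Hermitian form $\frac1{2i}[(Lu,\psi_Rv)-(\psi_Ru,Lv)]$. Polarization and scaling give the claim.
\end{proof}

In case (II), the next statement is a form version of a classical criterion; compare \cite{Sears}.

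\begin{coro}\label{sa}
$H$ is selfadjoint in $\cH$. In case (I), $H\ge\lambda_0$. If, in that case, $h$ is closable on $\cC$, then $H$ is the operator associated with its closure.
\end{coro}
\begin{proof}
Letting $R\to\infty$ in Theorem \ref{Green} shows that $H$ is symmetric. Let $z\notin\RR$ and $g\in\cH$. As $h$ is closed and semibounded on $\cQ_r$, there is $w_r\in\cQ_r$ with
\[
h(w_r,v)=(zw_r+g,v)\quad(v\in\cQ_r),\qquad \|w_r\|\le\|g\|/|\Im z|.
\]
Let $w$ be a weak limit of $w_r$ along a sequence $r\to\infty$. For each cut-off $f$, \eqref{IMS} shows that $fw_r$ is bounded in the form norm of a fixed $\cQ_{r_0}$. So it converges weakly there to $fw$. Hence $w\in\cQ_\loc$ and $Lw=zw+g$. Thus $H-z$ is onto for all nonreal $z$, and $H$ is selfadjoint.

In case (I), apply \eqref{IMS} to $w\in D(H)$ with cut-offs $f\uparrow1$ such that $\|f'\|_\infty\to0$. This gives $(Hw,w)\ge\lambda_0\|w\|^2$. Finally, multiplication by a cut-off is then bounded in the form norm on all of $\cC$. So the operator associated with the closure of $h$ is a selfadjoint restriction of $H$, and equals $H$.
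\end{proof}

\section{A Combes--Thomas type estimate}
In this section and the next, $E:=\sigma_\ess(H)$.

\begin{theorem}\label{decay}
Let $\lambda\in\CC\setminus E$.
\begin{itemize}
\item[(a)] Every $w\in\ker(H-\lambda)$ satisfies $\gamma_-(w)\ge M_E(\lambda)$.
\item[(b)] If $g\in\cH_b$ is orthogonal to $\ker(H-\lambda)$, there is $w\in D(H)$ with $(H-\lambda)w=g$ and $\gamma_-(w)\ge M_E(\lambda)$.
\end{itemize}
\end{theorem}

We begin with a bound that uses no information on the spectrum.

\begin{prop}\label{nonreal}
Let $z\notin\RR$, $g\in\cH_b$ and $w=(H-z)^{-1}g$. Then $\gamma_-(w)\ge p(z)$.
\end{prop}
\begin{proof}
In case (II) we keep the function $c$ of the previous section. In case (I) we write $z-\lambda_0=(k+i\kappa)^2$ with $k>0$, so that $|\kappa|=p(z)$ and $|\Im z|=2k|\kappa|$, and we use the constant $c=1/(2k)$ instead. In both cases $|\Im z|\,t(s)/\tau(s)\to p(z)$. It therefore suffices to prove
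\begin{equation}\label{goal}
e^{\alpha t}w\in L^2\qquad\text{for }0<\alpha<|\Im z|.
\end{equation}
For $R,\delta>0$ put
\[
\zeta(y):=\begin{cases}e^{\alpha y},&y\le R,\\ e^{\alpha R}(1-\delta(y-R))_+,&y\ge R,\end{cases}
\qquad G(y):=\frac1{2\alpha}+\int_0^y\zeta^2 .
\]
Then $G$ is bounded and nondecreasing, and $G(y)=e^{2\alpha y}/(2\alpha)$ for $y\le R$. Hence
\begin{equation}\label{zeta}
\zeta^2\le2\alpha G,\qquad \zeta'^2\le\alpha^2\zeta^2+2\alpha\delta^2G .
\end{equation}
Apply Proposition \ref{flux} to $w$. We have $\Psi=G(\infty)-G\circ t$, $\Im(Hw,w)=0$ and $Hw=zw+g$. So for large $R$,
\begin{equation}\label{agmon}
|\Im z|\int G|w|^2\,dm\le C+\int K|w|^2\,dm,
\end{equation}
where $G$ is evaluated at $t(\omega)$ and
\[
K=\big(\tfrac14+(Q+\Re z)c^2\big)\zeta^2+(c'\zeta+c^2\zeta')^2 .
\]
The constant $C$ collects the terms containing $g$ and does not depend on $R$.

In case (II) take $\delta=1$. From \eqref{zeta}, $Qc^2\le1/4$ and $c,c'\to0$ we get $K\le(\alpha+o(1))G$ as $\omega\to\infty$, uniformly in $R$.

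In case (I) we have $Q+\Re z=k^2-\kappa^2$ and $\alpha c<|\kappa|$. So by \eqref{zeta},
\[
K=\big(\tfrac12-\kappa^2c^2\big)\zeta^2+c^4\zeta'^2\le\tfrac12\zeta^2+2\alpha\delta^2c^4G\le\alpha(1+2\delta^2c^4)G ,
\]
and we take $\delta$ small.

In either case there are $\varepsilon>0$ and $r_0$, independent of $R$, with $K\le(|\Im z|-\varepsilon)G$ outside $B_{r_0}$. Then \eqref{agmon} bounds $\int G|w|^2dm$ uniformly in $R$. Letting $R\to\infty$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $g\in\cH_b$. The function $z\mapsto(H-z)^{-1}g$ is meromorphic in $\CC\setminus E$, with simple poles. Take $\Omega$ as in \eqref{defM}, and let $q$ be the monic polynomial with simple zeros exactly at the poles in $\overline\Omega$. Then $w(z):=q(z)(H-z)^{-1}g$ is holomorphic near $\overline\Omega$. Hence
\[
s_r(z):=\frac{\log\|w(z)\chi_{X\setminus B_r}\|}{\tau(r)}
\]
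is subharmonic or identically $-\infty$ there, and it is bounded above on $\overline\Omega$ uniformly in $r\ge1$. By Proposition \ref{nonreal}, $\limsup_rs_r\le-p$ at all but finitely many points of $\partial\Omega$. Fatou's lemma gives
\[
-\gamma_-(w(\lambda))=\limsup_{r\to\infty}s_r(\lambda)\le\limsup_{r\to\infty}\int s_r\,d\nu_{\Omega,\lambda}\le-\int p\,d\nu_{\Omega,\lambda}.
\]
Let $\Pi$ be the orthogonal projection onto $\ker(H-\lambda)$. If $\Pi g\ne0$, then $w(\lambda)$ is a nonzero multiple of $\Pi g$. If $\Pi g=0$, it is a nonzero multiple of $\lim_{z\to\lambda}(H-z)^{-1}g$, which solves $(H-\lambda)w=g$. Neither of these vectors depends on $\Omega$, so we may take the supremum over $\Omega$. This proves (b). It also proves (a), because $\cH_b$ is dense and $\Pi$ has finite rank, so that $\Pi\cH_b=\ker(H-\lambda)$.
\end{proof}

\section{A Sch'nol type result}
\begin{theorem}\label{main}
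Let Assumption {\rm\ref{A}} hold and let $E=\sigma_\ess(H)$. Let $u\ne0$ be a generalized eigenfunction for $\lambda\in\CC\setminus E$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $u\in D(H)$ and $\gamma_-(u)\ge M_E(\lambda)$.
\item[(ii)] $\gamma_+(u)\ge M_E(\lambda)$.
\end{itemize}
In particular, {\rm(ii)} holds whenever $\lambda\notin\sigma(H)$.
\end{theorem}
\begin{proof}
The two statements exclude each other since $M_E(\lambda)>0$. Suppose (ii) fails, and choose $\gamma_+(u)<\alpha<\alpha'<M_E(\lambda)$. Put $\mathcal N=\ker(H-\lambda)=\ker(H-\overline\lambda)$, and let $g\in\cH_b$ be orthogonal to $\mathcal N$. Theorem \ref{decay} provides $w\in D(H)$ with
\[
(H-\overline\lambda)w=g,\qquad\gamma_-(w)\ge M_E(\overline\lambda)=M_E(\lambda).
\]
For large $R$ we have $\psi_Rg=g$ and $g\chi_{A_R}=0$, so
\[
(Lu,\psi_Rw)-(\psi_Ru,Lw)=-(u,g).
\]
Theorem \ref{Green} now gives
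\[
|(u,g)|\le C(1+|\lambda|^2)\,\|u\chi_{A_R}\|\,\|w\chi_{A_R}\|.
\]
Recall that $t/\tau\to1$ for the function $t$ defining $A_R$. Therefore $\|w\chi_{A_R}\|\le e^{-\alpha'R}$ for all large $R$, while $\|u\chi_{A_R}\|\le e^{\alpha(R+1)}$ along a sequence $R\to\infty$. Hence $(u,g)=0$.

So the functional $g\mapsto(g,u)$ on $\cH_b$ vanishes on the common kernel of the functionals $g\mapsto(g,\phi)$, $\phi\in\mathcal N$. As $\dim\mathcal N<\infty$, it is one of them. Thus there is $\phi\in\mathcal N$ with $(g,u-\phi)=0$ for all $g\in\cH_b$. Taking $g=f^2(u-\phi)$ with cut-offs $f$ shows that $u=\phi$. Now (i) follows from Theorem \ref{decay}(a).
\end{proof}

With Lemma \ref{M}(e) we obtain the following explicit form of the result.

\begin{coro}\label{distance}
Let $u\ne0$ be a generalized eigenfunction for $\lambda$. If $\gamma_+(u)=0$, then $\lambda\in\sigma(H)$. If $u\notin L^2$, then
\begin{align*}
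\dist\big(\sqrt{\lambda-\lambda_0},\sqrt{E-\lambda_0}\big)&\le\gamma_+(u)&&\text{in case {\rm(I)}},\\
\dist(\lambda,E)&\le\gamma_+(u)&&\text{in case {\rm(II)}}.
\end{align*}
\end{coro}

The first assertion contains the Sch'nol theorem of \cite{BLS}. For an example in case (II), let $h\ge-a^2(1+r)^2$ on $\cC_r$ with $a>0$. A solution $u\notin L^2$ with $\|u\chi_{B_r}\|=O(r^N)$ then forces $\dist(\lambda,E)\le2aN$.

\section{Optimality}
Let $X=[0,\infty)$ with Lebesgue measure, $\ee(v)=\int|v'|^2$ on $W^{1,2}(0,\infty)$, and $\omega(x)=x$. We consider
\begin{equation}\label{mu}
\mu=V\,dx+\sum_j\beta_j\delta_{x_j},
\end{equation}
with $V$ real and locally bounded, $\beta_j>0$ and $0<x_j\uparrow\infty$. The generalized eigenfunctions for $z$ are the multiples of the Neumann solution $u_z$.

\begin{theorem}\label{sharp}
Let $E\subset\RR$ be closed.
\begin{itemize}
\item[(I)] If $E$ is bounded below, there is a measure \eqref{mu} for which $h$ is semibounded and \eqref{attain} holds with $\tau(r)=r$.
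\item[(II)] For every $\Lambda$ as in Assumption {\rm\ref{A}(II)} there is a measure \eqref{mu} with $V\ge-(1+o(1))\Lambda$ for which \eqref{attain} holds.
\end{itemize}
Here the assertion is that
\begin{equation}\label{attain}
\sigma_\ess(H)=E,\qquad\lim_{r\to\infty}\frac{\log\|u_z\chi_{B_r}\|}{\tau(r)}=M_E(z)\quad\text{for all }z\in\CC\setminus\sigma(H).
\end{equation}
\end{theorem}

The operator is assembled from long pieces of periodic problems. In cases (I) and (II) these are, respectively, the Hill and Dirac systems
\begin{equation}\label{systems}
\dot Y=\begin{pmatrix}0&1\\q-z&0\end{pmatrix}Y,\qquad
\dot Y=\begin{pmatrix}-q_2&q_1+z\\q_1-z&q_2\end{pmatrix}Y .
\end{equation}
A \emph{finite gap set} is a finite union of nondegenerate closed intervals which is a neighbourhood of $+\infty$. In case (I) it is required to be bounded below, and in case (II) to be a neighbourhood of $-\infty$ too.

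By the Schwarz--Christoffel formula, every finite gap set $F$ has a comb map $\Theta$. It maps the upper half-plane conformally onto the first quadrant (I) or the upper half-plane (II), with finitely many vertical slits removed. It is normalized by $\Theta(z)\sim\sqrt z$ or $\Theta(z)=z+o(1)$ at infinity, and its boundary values are real exactly on $F$. By Lemma \ref{M}(c), $\Im\Theta=M_F$. We extend $M_F$ continuously by zero to $F$.

We use the following theorem of Marchenko and Ostrovskii \cite{MO} in case (I), and of Misyura \cite{Misyura} in case (II); see also \cite{Korotyaev}.

\begin{prop}\label{periodic}
Suppose the slits stand on points of $\frac\pi P\ZZ$. Then there is a system \eqref{systems} with smooth real $P$-periodic coefficients whose monodromy matrix satisfies $\tr T(z)=2\cos P\Theta(z)$. The zeros of $T_{12}$ lie one in the closure of each bounded gap, collapsed gaps included, and their positions there can be prescribed.
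\end{prop}

We always put these zeros at the gap edges, so that they lie in $F$. The spectral radius of $T(z)$ is $e^{PM_F(z)}$. The endpoints of $F$ depend continuously on the slits, so Proposition \ref{periodic} applies to any finite gap set after an arbitrarily small change of its endpoints.

Fix a dense sequence $(a_i)$ in $E$ (none if $E=\emptyset$). In case (I) fix $\lambda_0\le0$ with $E\subset[\lambda_0+1,\infty)$. Put
\[
K_n:=\{x\in[-n,n]:\dist(x,E)\ge1/n\}.
\]
Start from the set $\{x\in\RR:\dist(x,E)\le1/(2n)\}\cup[n+1,\infty)$, and add $(-\infty,-n-1]$ in case (II). A small change of the endpoints gives a set $F_n$ to which Proposition \ref{periodic} applies, such that $E$ lies in the interior of $F_n$ and $F_n\cap K_n=\emptyset$. In case (I) we also have $F_n\subset[\lambda_0,\infty)$. Note that $M_{F_n}\le M_E$ off $E$. We call the resulting periodic system the system of \emph{level} $n$.

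\begin{lemma}\label{cell}
Let $T$ and $P$ belong to the system of level $n$, and let $J=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. For every sufficiently large $b$ there is $N$ such that $S=JT^NJ$ has the following properties, with $\ell=NP$.
\begin{itemize}
\item[(S1)] For each $z\in K_n$, the four entries of $S(z)$ are nonzero and of the same sign.
\item[(S2)] $\|S(z)\|<\exp\big(\ell(M_{F_n}(z)+1/n)\big)$ for $|z|\le n$.
\item[(S3)] $S_{12}$ has at least three zeros in each disc $|z-a_i|<1/n$, $i\le n$.
\end{itemize}
These properties persist under small locally uniform perturbations of $S$ by entire functions that are real on $\RR$.
\end{lemma}
\begin{proof}
We have $T^N=U_{N-1}T-U_{N-2}I$, where $U_j$ is the Chebyshev polynomial of the second kind evaluated at $\frac12\tr T$. On the compact set $K_n$ we have $|\tr T|>2$ and $T_{12}\ne0$. Hence $|U_{N-2}|<|U_{N-1}|$ there, and
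\[
\frac{T^N}{(T^N)_{12}}=\begin{pmatrix}d_1&1\\d_2&d_3\end{pmatrix}
\]
is bounded on $K_n$ uniformly in $N$. Therefore
\[
\frac S{S_{12}}=\begin{pmatrix}d_1+b&1\\d_2+b(d_1+d_3)+b^2&d_3+b\end{pmatrix}
\]
has positive entries for large $b$, independently of $N$. This is (S1).

Now fix $b$. Since $|U_j|\le(j+1)e^{jPM_{F_n}}$, (S2) holds for large $N$. Near $a_i$, the function $\frac12\tr T$ is nonconstant and maps real points to $[-1,1]$. The zeros of the polynomials $U_{N-1}$ become dense in $[-1,1]$, and $S_{12}=U_{N-1}T_{12}$. So (S3) holds for large $N$. Persistence follows from compactness and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $b_n$, $\ell_n$ and $S_n$ as in the lemma. In each case we describe a vector $Y$ representing the solutions $f$ of the eigenvalue equation, a length variable $y(x)\sim\tau(x)$, and \emph{cells} of level $n$. A cell is an interval carrying a potential and a point mass at each end. Its transfer matrix acts on $Y$ and includes both masses.

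\emph{Cells in case {\rm(I)}.} Put $Y=(f,f')$ and $y(x)=x$. A cell has length $\ell_n$, carries a translate of the potential $q$ of level $n$, and has mass $b_n$ at both ends. Its transfer matrix is $S_n$. Let $\phi$ be the positive periodic solution at the energy $\min F_n\ge\lambda_0$. Then
\[
\int_0^{\ell_n}\big(|v'|^2+(q-\min F_n)|v|^2\big)\ge\frac{\phi'(0)}{\phi(0)}\big(|v(\ell_n)|^2-|v(0)|^2\big).
\]
We take $b_n\ge|\phi'(0)/\phi(0)|$, so that the form of every cell is bounded below by $\lambda_0$.

\emph{Cells in case {\rm(II)}.} Extend $\Lambda$ by a constant to the negative axis. With $\varphi$ as in Section 2, let $c_0=\varphi*(2\sqrt\Lambda)^{-1}$ and $k=1/(2c_0)$. Then $k\le\sqrt\Lambda$, $k\uparrow\infty$, and $c_0,c_0',c_0''\to0$. Put $y(x)=\int_0^xc_0=\tau(x)+O(1)$ and $\Phi(x)=\int_0^xk$. The functions $\phi_1=k^{-1/2}\cos\Phi$ and $\phi_2=k^{-1/2}\sin\Phi$ have Wronskian $1$ and solve $\phi''=V_0\phi$, where
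\[
V_0=-k^2+k^{1/2}(k^{-1/2})''=-k^2(1+c_0'^2-2c_0c_0'')=-(1+o(1))k^2 .
\]
We take $V=V_0+W$ and write $f=Y_1\phi_1+Y_2\phi_2$, $f'=Y_1\phi_1'+Y_2\phi_2'$. Away from the masses, the eigenvalue equation becomes
\begin{equation}\label{osc}
\frac{dY}{dy}=(W-z)\begin{pmatrix}-\sin2\Phi&\cos2\Phi-1\\\cos2\Phi+1&\sin2\Phi\end{pmatrix}Y .
\end{equation}
At a point with $\Phi\in2\pi\ZZ$ we have $f=k^{-1/2}Y_1$, and a mass $bk$ there acts on $Y$ as the matrix $J$.

A cell starts at such a point $x$ and ends at the first such point $x'$ with $y(x')-y(x)\ge\ell_n$. It has masses $b_nk(x)$ and $b_nk(x')$, and carries
\[
W=2q_1(y-y(x))\cos2\Phi+2q_2(y-y(x))\sin2\Phi,
\]
with $q_1,q_2$ from the system of level $n$. Keep $n$ fixed and let $x\to\infty$. Since $d\Phi/dy=2k^2$ increases to infinity, $y(x')-y(x)\to\ell_n$. For the same reason, an integration by parts shows that $e^{2i\Phi}$ and $e^{4i\Phi}$ tend weakly to zero as functions of $y-y(x)$. So the coefficient matrix in \eqref{osc} stays bounded and converges weakly to that of the Dirac system \eqref{systems}. By the integral equation and the Arzel\`a--Ascoli theorem, the transfer matrix of the cell converges to $S_n$ locally uniformly in $z$. Hence it satisfies (S1)--(S3), with $\ell=\ell_n$, for large $x$.

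\emph{Gluing.} In both cases there is a constant $C_n$ bounding the transfer matrices from the left end of a cell of level $n$ to any of its points, for $|z|\le n$. We begin with an initial interval on which $V=0$ in case (I) and $W=0$ in case (II). After it we place cells end to end, adding the masses at common endpoints. The levels increase to infinity, and we pass to level $n$ only when $x$ is so large that
\begin{itemize}
\item every cell of level $n$ starting beyond $x$ satisfies (S1)--(S3);
\item $y(x)\ge n\log C_n$;
\item in case (II), $\sup(|q_1|+|q_2|)\le k(x)^2/n$.
\end{itemize}
In case (I), $h\ge\lambda_0$. In case (II), $V\ge-(1+o(1))\Lambda$, so Assumption \ref{A} holds with a function asymptotic to $\Lambda$. This does not change $\tau$ asymptotically.

\emph{The inclusion $\sigma_\ess(H)\subset E$.} Let $I=[a-\varepsilon,a+\varepsilon]$ be disjoint from $E$. Then $I\subset K_n$ for large $n$. For $z\in I$, all cells beyond some endpoint $x_*$ therefore have transfer matrices with entries of one strict sign. So do their products, and in particular the $(1,2)$ entries of these products do not vanish. Thus the Dirichlet problem between $x_*$ and any later endpoint has no eigenvalue in $I$. It follows that $\|(H-a)v\|\ge\varepsilon\|v\|$ for all $v\in D(H)$ with compact support in $(x_*,\infty)$. By the decomposition principle \cite{Glazman}, $a\notin\sigma_\ess(H)$.

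\emph{The inclusion $E\subset\sigma_\ess(H)$.} The zeros of the $(1,2)$ entry of the transfer matrix of a cell are its Dirichlet eigenvalues, and they are real and simple. By (S3), a cell of level $n\ge i$ has three such eigenvalues within $1/n$ of $a_i$. Some linear combination $v\ne0$ of the eigenfunctions has vanishing derivative at both ends. Extended by zero, it lies in $D(H)$ and satisfies $\|(H-a_i)v\|\le\|v\|/n$. Different cells give orthogonal functions, so $a_i\in\sigma_\ess(H)$. The $a_i$ are dense in $E$.

\emph{Growth.} Let $z\notin\sigma(H)$. The lower bound in \eqref{attain} is Theorem \ref{main}, so we may assume $M_E(z)<\infty$. By (S2), the inequality $M_{F_n}\le M_E$ and the condition on $C_n$, every solution satisfies
\[
\|Y(x)\|\le\exp\big((M_E(z)+o(1))\,y(x)\big).
\]
In both cases $|f|^2dx\le2\|Y\|^2dy$. Integration gives the upper bound.
\end{proof}

\begin{remark}
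(a) The examples may have discrete eigenvalues. Adding $\delta_0$ to $\mu$ removes any given one and does not affect the proof. So for each $E$ the bound is attained at every $\lambda\notin E$. We make no claim about subexponential corrections.

(b) In case (I), let $\phi=u_a>0$ with $a<\inf\sigma(H)$. Division by $\phi$ turns $H$ into $H_0+a$, where $H_0$ generates the Dirichlet form $\int|v'|^2\phi^2dx$ in $L^2(\phi^2dx)$. It preserves the intrinsic metric and the norms $\|u\chi_{B_r}\|$. So the rate is already optimal in the setting of \cite{BLS}.

(c) In case (II) we have $\tau(r)=o(r)$. For $E=\RR\setminus(-1,1)$ we thus obtain subexponentially bounded generalized eigenfunctions at real points outside the spectrum.

(d) If $\int^\infty\Lambda^{-1/2}<\infty$, take $\mu=V_0\,dx$. Then $y$ is bounded, so by \eqref{osc} all solutions for all $z$ lie in $L^2$. Yet every selfadjoint realization has discrete spectrum. Hence the divergence condition in Assumption \ref{A}(II) cannot be dropped.
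\end{remark}

\section{Application: Volume Growth and Spectral Gaps}
Let $\mu=0$, let the sets $B_r$ be compact, and let $X$ be noncompact. Examples are complete Riemannian manifolds and complete, locally finite metric graphs with Kirchhoff conditions. Put
\[
\beta:=\begin{cases}\liminf_{r\to\infty}\frac1r\log m(B_r),&m(X)=\infty,\\[2pt]
\liminf_{r\to\infty}\big(-\frac1r\log m(X\setminus B_r)\big),&m(X)<\infty.\end{cases}
\]
The estimate $\inf\sigma_\ess(H_0)\le\beta^2/4$ goes back to Brooks \cite{Brooks}; for refinements and for Dirichlet forms see \cite{Kumura,Sturm,HKW}. It is the first-order consequence $p\le M_E$ of a bound in which the gaps count as well.

\begin{coro}
Let $E=\sigma_\ess(H_0)$. If $0\notin E$, then $M_E(0)\le\beta/2$. In particular, if $0<\beta<\infty$ and $\inf E=\beta^2/4$, then $E=[\beta^2/4,\infty)$.
\end{coro}
\begin{proof}
The function $u=1$ is a generalized eigenfunction for $0$. If $m(X)=\infty$, it is not in $L^2$ and $\gamma_+(u)=\beta/2$. If $m(X)<\infty$, it is in $D(H_0)$ and $\gamma_-(u)=\beta/2$. So Theorem \ref{main} gives the first claim. For the second, compute $M_E$ with $\lambda_0=\beta^2/4$. If $E\ne[\lambda_0,\infty)$, Lemma \ref{M}(d) gives $M_E(0)>p(0)=\beta/2$, a contradiction.
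\end{proof}

\appendix
\section{Properties of the Martin function}
We use the extended maximum principle \cite[Theorem 3.6.9]{Ransford} in the following form. Let $F\subset\RR$ be closed and contain an interval. A subharmonic function on $\CC\setminus F$ which is bounded above, and has nonpositive upper limit at each point of $F$, is nonpositive.

\begin{lemma}\label{M}
\begin{itemize}
\item[(a)] $M_E(\overline z)=M_E(z)>0$. If $E\subset F$, then $M_F\le M_E$ off $F$.
\item[(b)] In case {\rm(I)}, $M_E$ does not depend on $\lambda_0\le\inf E$.
\item[(c)] Let $F$ be a finite gap set. Let $N$ be continuous on $\CC$, harmonic off $F$ and zero on $F$, with $N-p$ bounded. Then $N=M_F$.
\item[(d)] In case {\rm(I)}, if $E\ne[\lambda_0,\infty)$, then $M_E>p$ on $\CC\setminus E$.
\item[(e)] $M_E(\lambda)\ge\dist(\sqrt{\lambda-\lambda_0},\sqrt{E-\lambda_0})$ in case {\rm(I)}, and $M_E(\lambda)\ge\dist(\lambda,E)$ in case {\rm(II)}.
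\end{itemize}
\end{lemma}
\begin{proof}
(a) Symmetry and monotonicity are clear from \eqref{defM}. Positivity holds since $p\ge0$, with $p>0$ off $\RR$.

(b) Let $\tilde p$ and $\tilde M_E$ belong to $\tilde\lambda_0<\lambda_0$. Then $0\le p-\tilde p\le(\lambda_0-\tilde\lambda_0)^{1/2}$, so $\tilde M_E\le M_E$. If $\tilde M_E$ is finite, the maximum principle applies to $p-\tilde M_E$ off $[\lambda_0,\infty)$. As $p=0$ on this half-line, $\tilde M_E$ majorizes $p$ on $\CC\setminus E$. Hence $M_E\le\tilde M_E$.

(c) The maximum principle applied to $p-N$ shows that $N$ majorizes $p$, so $M_F\le N$. Applied to $N-M_F\le N-p$, it gives equality.

(d) If $M_E$ is finite, $M_E-p$ is nonnegative and superharmonic on the connected set $\CC\setminus E$. By (a) it is positive on $[\lambda_0,\infty)\setminus E$. So it is positive everywhere.

(e) We may assume that $M_E$ is finite. Then $E\neq\emptyset$, by Liouville's theorem. In case (II) let $\lambda=x+iy$ and $\delta=\dist(x,E)$. If $\delta=0$, use $M_E\ge p$. Otherwise $E\subset F:=\RR\setminus(x-\delta,x+\delta)$, and $M_F(z)=\Re\sqrt{\delta^2-(z-x)^2}$ by (c). Hence
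\[
M_E(\lambda)\ge\sqrt{\delta^2+y^2}=\dist(\lambda,E).
\]
In case (I), $k\mapsto M_E(\lambda_0+k^2)$ is a harmonic majorant of $|\Im k|$ off the set $\pm\sqrt{E-\lambda_0}$. Apply case (II) to this set.
\end{proof}

\end{document}
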